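\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\oE}{\overline{\mathbb{E}}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sg}{\mathcal{S}_\gamma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}

\title{A short proof of the scaling limits for sub-ballistic\\ biased random walks in random conductances}
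\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fribergh and Kious proved that a biased random walk among heavy-tailed conductances on $\Z^d$, $d\ge2$, scales to an inverse stable subordinator in its direction of travel, and to a Fractional Kinetics process in the transverse directions. We give a short, self-contained proof of this theorem. Backtracking is controlled by a weighted energy estimate for the Green function. The Laplace transform of the duration of a regeneration block is written exactly as a sum over edges, whose limit is taken term by term.
\end{abstract}

\section{Introduction}

A random walk in a random environment can be transient in some direction and still have zero speed, because small regions of the environment hold it for very long times. The time needed to travel far should then behave like a sum of independent heavy-tailed variables, as in the Bouchaud trap model. This picture was confirmed on $\Z$ (see \cite{KKS,ESZ}) and, up to lattice effects, on trees (see \cite{BFGH}). A survey is given in \cite{BF}.

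On $\Z^d$, zero-speed regimes were found for biased walks on percolation clusters \cite{BGP,Sz,FH} and among random conductances. In the second model, Shen \cite{Shen} proved that the speed is positive under uniform ellipticity, and Fribergh \cite{Fri} proved that it is positive exactly when the conductances have finite mean. Fribergh and Kious \cite{FK} then identified the annealed scaling limits for regularly varying tails. One of these is the Fractional Kinetics process, which also arises without bias \cite{BC}. Quenched versions were later derived from the annealed theorem, in \cite{FLS} for $d\ge5$ and in \cite{DS} for all $d\ge2$.

The proof in \cite{FK} is long, and it rests on estimates from \cite{Fri} which in turn use arguments from \cite{FH}. In this paper we prove the same theorem, under the same hypotheses, without using any result of these three works.

\subsection{Definition of the model}

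Let $d\ge2$. Under $\bP$, the edges $e$ of $\Z^d$ carry i.i.d.\ variables $c_*(e)\in(0,\infty)$, which form the environment $\omega$. We assume that
\begin{equation}\label{tail}
\bP[c_*\ge t]=L(t)t^{-\gamma},\qquad t>0,
\end{equation}
where $\gamma\in(0,1)$ and $L$ is slowly varying at infinity. Nothing is assumed about the law of $c_*$ near $0$. Given a bias $\ell\in\R^d\setminus\{0\}$, set, for neighbours $x\sim y$,
\[
c(x,y)=c_*(\{x,y\})\,\ee^{(x+y)\cdot\ell},\qquad \pi(x)=\sum_{y\sim x}c(x,y),\qquad p^\omega(x,y)=\frac{c(x,y)}{\pi(x)} .
\]
The Markov chain $(X_n)$ with transition probabilities $p^\omega$, started at $x$, has law $P^\omega_x$. The annealed law is $\PR=\bE[P_0^\omega[\,\cdot\,]]$.

\subsection{Main result}

Let $\Sg$ be the stable subordinator with $E[\ee^{-s\Sg(t)}]=\ee^{-ts^\gamma}$, let $\Sg^{-1}$ be its inverse, and let $B$ be an independent standard Brownian motion in $\R^d$. Put $a_n=n^\gamma/L(n)$.

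\begin{theorem}[Fribergh and Kious \cite{FK}]\label{main}
Assume \eqref{tail}. There are a unit vector $v_0$ with $v_0\cdot\ell>0$, a constant $C_0>0$ and a $d\times d$ matrix $M_d$ of rank $d-1$, all deterministic, such that for every $T>0$, under $\PR$,
\begin{align*}
\left(\frac{X_{\lfloor nt\rfloor}}{a_n}\right)_{t\in[0,T]}&\xrightarrow{(d)}\left(C_0\,\Sg^{-1}(t)\,v_0\right)_{t\in[0,T]},\\
\left(\frac{X_{\lfloor nt\rfloor}-(X_{\lfloor nt\rfloor}\cdot v_0)v_0}{\sqrt{a_n}}\right)_{t\in[0,T]}&\xrightarrow{(d)}\left(M_dB_{\Sg^{-1}(t)}\right)_{t\in[0,T]}.
\end{align*}
The two convergences hold jointly in the uniform topology on c\`adl\`ag paths, and hence also in the $J_1$-topology.
\end{theorem}

\begin{remark}
In \cite{FK} the second convergence is stated for $J_1$ only. The uniform topology raises no measurability problem here: for each $n$ the left-hand sides take finitely many values, and the limits are continuous.
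\end{remark}

\begin{remark}
Besides standard tools (electrical networks \cite{LP}, weak convergence \cite{Kal}), we quote three classical facts, each stated where it is used. They are the exponential bound on the number of Peierls contours, Karamata's theorem, and Skorokhod's limit theorem for random walks.
\end{remark}

\subsection{Sketch of proof}

As in \cite{FK}, we cut the trajectory into i.i.d.\ regeneration blocks. One has to show that a block is small in space and that its duration $\tau$ is in the domain of attraction of a $\gamma$-stable law.

\subsubsection{The size of a block}
We use the good vertices of \cite{Fri}, from which a path of moderate conductances runs in the direction of the bias. In \cite{Sz,FH,Fri} such paths give a spectral gap, which is combined with the Carne--Varopoulos bound. Here they give a Hardy inequality, to which we apply Agmon's method of exponential weights \cite{Ag} (see \cite{KP} for this method on graphs). This shows in one step that the walk is exponentially unlikely to go far outside a cone.

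The regeneration times are those of Sznitman and Zerner \cite{SZ}, made independent by a coin toss as in \cite{CZ,FK}. The lack of ellipticity, which requires the analysis of open ladder points in \cite{Fri}, is handled by a crude bound. An attempt to regenerate at scale $r$ succeeds with probability at least a power of $1/r$, while the cone estimate fails with probability exponentially small in $r$.

\subsubsection{The duration of a block}
In \cite{FK} one singles out the largest conductance of the block. One then shows that a second large edge is unlikely, that the time spent elsewhere is negligible, and that the largest conductance is asymptotically independent of its surroundings. We replace these steps by an identity. If $N_e$ is the number of crossings of $e$ during the block, then $\tau=\sum_eN_e$, so
\begin{equation}\label{identity}
1-\ee^{-s\tau}=\sum_e\frac{N_e}{\tau}\,\bigl(1-\ee^{-s\tau}\bigr).
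\end{equation}
In the term indexed by $e$ we condition on $c_*(e)=u/s$ and let $s\to0$, \emph{the rest of the environment being fixed}. The edge collapses to a point and $N_e$ is described by exponential variables, as in \cite{FK}. But now no rate of convergence is needed, and the time spent on other edges is just a finite random variable. Moreover the term is at most $1\wedge sN_e$, so a first moment bound on $N_e$, together with the bound on the size of a block, justifies dominated convergence.

\section{Notations}

By the symmetries of the lattice, we may assume that $\ell\cdot e_1\ge\dots\ge\ell\cdot e_d\ge0$, where $(e_j)$ is the canonical basis. Set
\[
\lambda=\ell\cdot e_1>0,\qquad h(x)=\frac{\ell\cdot x}{\lambda},\qquad m(x)=\ee^{2\lambda h(x)}.
\]
We call $h(x)$ the \emph{height} of $x$. One step changes the height by at most $1$, and $h(e_1)=1$. For an edge $e=\{x,y\}$ we write $c(e)=c(x,y)$, so that
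\begin{equation}\label{compare}
\ee^{-\lambda}c_*(e)\,m(x)\le c(e)\le\ee^{\lambda}c_*(e)\,m(x).
\end{equation}
Distances are measured in the $\ell^1$-norm $|\cdot|$, and $|e|=|x|\vee|y|$. Paths are nearest-neighbour paths. An edge \emph{touches} a set if it has an endpoint in that set. The hitting time of $x$ is $T_x=\inf\{n\ge0:X_n=x\}$.

For an edge $e$ and $b>0$, let $\bP^{e,b}$ be the law of the environment when $c_*(e)$ is \emph{frozen} at the value $b$ and the other variables are unchanged. The corresponding annealed law is $\PR^{e,b}$. The symbols $\bP'$ and $\PR'$ stand for either $\bP$ and $\PR$, or any of the frozen laws. This family of environment laws is invariant under translations.

Constants $c,C\in(0,\infty)$ may change from line to line. They depend on $d$, $\ell$, the law of $c_*$ and the number $K$ fixed in Lemma \ref{perco}, but \emph{never on the frozen edge or on its value}. Constants $c_d,C_d$ depend on $d$ alone.

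\section{Good and bad vertices}

\begin{definition}
Let $K>1$. An edge $e$ is \emph{normal} if $c_*(e)\in[1/K,K]$. A vertex is \emph{open} if its $2d$ edges are normal. A vertex $x$ is \emph{good} if there is an infinite path $x=x_0,x_1,\dots$ of open vertices with $h(x_i)-h(x)\ge i/2-3$ for all $i$.
\end{definition}

Put $\alpha=1/(4d^2(d+1))$. Let $\rho(x)$ be the least integer $n\ge1$ such that, for every $k\ge n$, every path from $x$ to a vertex at distance $k$ from $x$ visits at least $\alpha k$ distinct good vertices. In particular, when $\rho(x)<\infty$, a walk started at $x$ almost surely meets a good vertex before going further than $\rho(x)$ from $x$.

The next lemma is a variant of \cite[Lemma 5.1]{Fri}, and its proof is the contour argument of oriented percolation \cite{Dur}. We use the following bound \cite{LM}: the number of finite connected sets in $\Z^d$ that contain $0$, have connected complement and have $k$ boundary edges is at most $C_d^k$.

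\begin{lemma}\label{perco}
If $K$ is large enough, then $\bP'[\rho(x)>n]\le C\ee^{-3\lambda n}$ for all $x$ and $n$.
\end{lemma}

\begin{proof}
We may take $x=0$. By a union bound over $k$, it suffices to bound by $C\ee^{-3\lambda n}$ the probability that some path $\Gamma$ from $0$ to distance $n$ visits fewer than $\alpha n$ good vertices.

The vectors $u_1=e_1$ and $u_j=e_1+e_j$, $2\le j\le d$, form a basis of $\Z^d$. So the graph $\mathbb L$ with edges $\{z,z+u_j\}$ is isomorphic to the usual lattice. Call a vertex \emph{clear} if all vertices within distance $2$ of it are open. Call it \emph{free} if it starts an infinite sequence of clear vertices with increments in $\{u_1,\dots,u_d\}$. Every vertex within distance $2$ of a free vertex is good: go to the free vertex, then follow its sequence, making the step $e_1$ first in each increment.

Given $\Gamma$ as above, let $F_0$ consist of the vertices $z,z+u_1,\dots,z+u_d$ for $z\in\Gamma$. This set is connected in $\mathbb L$, because $z+u_j=(z+e_j)+u_1$ for $j\ge2$. It contains at most $(d+1)\alpha n=n/(4d^2)$ free vertices. Let $F$ be the smallest set that contains $F_0$, and contains $z+u_1,\dots,z+u_d$ whenever it contains a vertex $z$ that is clear but not free. None of the added vertices is free, and $F$ is finite by K\"onig's lemma.

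Add to $F$ the finite components of its complement in $\mathbb L$. The resulting set $\bar F$ is connected in $\mathbb L$, and so is its complement. Let $k$ be its number of boundary edges in $\mathbb L$. For some $j$, the $u_j$-coordinate takes at least $n/(2d)$ values on $\bar F$, and each of the corresponding hyperplanes contains two boundary edges. Thus $k\ge n/d$.

On each line of $\mathbb L$, entrances into $\bar F$ and exits from it alternate. Hence half of the boundary edges have the form $\{z,z+u_j\}$ with $z\in F$ and $z+u_j\notin\bar F$. This gives at least $k/(2d)$ vertices $z$, each of which is either not clear or a free vertex of $F_0$. As $n/(4d^2)\le k/(4d)$, at least $k/(4d)$ of them are not clear. So, among the at most $C_dk$ edges of $\Z^d$ within distance $2$ of the boundary of $\bar F$, at least $c_dk$ are not normal. At most one of these is frozen.

Write $\varepsilon=\bP[c_*\notin[1/K,K]]>0$. Summing over the possible sets $\bar F$, we find that the probability to be bounded is at most
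\[
\sum_{k\ge n/d}C_d^k\,2^{C_dk}\,\varepsilon^{c_dk-1}.
\]
Since $\varepsilon\to0$ as $K\to\infty$, the lemma follows.
\end{proof}

From now on $K$ is fixed so that Lemma \ref{perco} holds and $\varepsilon<1$.

\section{Estimates on backtracking}

\subsection{Decay of the Green function}

In this subsection the environment is fixed. For finitely supported functions, let
\[
\Ec(f,f')=\sum_{\{x,y\}}c(x,y)\,(f(x)-f(y))\,(f'(x)-f'(y)),\qquad \Ec(f)=\Ec(f,f),
\]
where the sum is over edges. For $V\subset\Z^d$, let $\pi(y)g_V(x,y)$ be the expected number of visits to $y$ made by the walk from $x$ before it leaves $V$. Write $g=g_{\Z^d}$. The function $g_V$ is symmetric, increases with $V$, and satisfies $g_V(x,y)\le g_V(y,y)$. If $V$ is finite, then $\Ec(g_V(x,\cdot),f)=f(x)$ for every $f$ vanishing outside $V$.

\begin{lemma}\label{hardy}
For every finitely supported $f$, we have $\sum_{x\text{ good}}m(x)f(x)^2\le C\,\Ec(f)$.
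\end{lemma}

\begin{proof}
Let $(x_i)$ be the path attached to a good vertex $x$. By \eqref{compare}, $c(x_i,x_{i+1})\ge c\,m(x)\ee^{\lambda i}$. Writing $f(x)=\sum_i(f(x_i)-f(x_{i+1}))$ and using the Cauchy--Schwarz inequality, we get
\[
m(x)f(x)^2\le C\sum_{i\ge0}\ee^{-\lambda i/2}\,c(x_i,x_{i+1})\,(f(x_i)-f(x_{i+1}))^2 .
\]
Now sum over $x$, noting that a given edge equals $\{x_i,x_{i+1}\}$ for at most $C(i+1)^d$ starting points $x$.
\end{proof}

Let $D(x,y)$ be the minimum, over paths from $x$ to $y$, of the number of edges with a good endpoint. This is a pseudo-metric, and $D(x,y)\le|x-y|$.

\begin{lemma}\label{agmon}
There is a constant $\theta>0$ such that, for all good vertices $x$ and $y$,
\[
g(x,y)\le\frac{C\,\ee^{-\theta D(x,y)}}{\sqrt{m(x)m(y)}}
\qquad\text{and}\qquad
P^\omega_x[T_y<\infty]\le C\,\ee^{\lambda h(y-x)-\theta D(x,y)} .
\]
\end{lemma}

\begin{proof}
Let $\sum^*$ denote a sum over the edges $\{z,z'\}$ with a good endpoint. If $z$ is good, then $c(z,z')\le Cm(z)$. Also $|\phi(z)\phi(z')|\le2\phi(z)^2+(\phi(z)-\phi(z'))^2$. So Lemma \ref{hardy} gives a constant $C_1$ such that, for finitely supported $\phi$,
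\[
{\sum}^*c(z,z')\,|\phi(z)\phi(z')|\le C_1\Ec(\phi).
\]
Choose $\theta>0$ with $4C_1\sinh^2(\theta/2)\le1/2$. Let $V\ni x$ be finite, and put $f=g_V(x,\cdot)$ and $w=\ee^{\theta D(x,\cdot)}$. Expanding edge by edge gives
\[
\Ec(wf)=\Ec(f,w^2f)+\sum_{\{z,z'\}}c(z,z')\,f(z)f(z')\,(w(z)-w(z'))^2 .
\]
The first term equals $f(x)$. In the second, $w(z)=w(z')$ unless the edge has a good endpoint, and in all cases $(w(z)-w(z'))^2\le4\sinh^2(\theta/2)\,w(z)w(z')$. The second term is therefore at most $\Ec(wf)/2$, whence $\Ec(wf)\le2f(x)$. By Lemma \ref{hardy},
\[
m(y)\,w(y)^2f(y)^2\le Cf(x)\qquad\text{for every good }y.
\]
The case $y=x$ gives $f(x)\le C/m(x)$. Substituting this and letting $V\uparrow\Z^d$ proves the first bound. The second follows from $P_x^\omega[T_y<\infty]\le\pi(y)g(x,y)\le Cm(y)g(x,y)$.
\end{proof}

Good vertices exist almost surely, so the lemma shows in particular that the walk is transient.

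\subsection{The walk stays in a cone}

\begin{proposition}\label{cone}
There is $\eta\in(0,1)$ such that $\PR'[T_y<\infty]\le C\ee^{-c|y|}$ whenever $h(y)\le\eta|y|$.
\end{proposition}

\begin{proof}
Let $y\ne0$. By Lemma \ref{perco}, outside an event of probability $C\ee^{-3\lambda\eta|y|}$, both $\rho(0)$ and $\rho(y)$ are at most $\eta|y|$. Fix such an environment. Then $D(0,y)\ge\alpha|y|/2$.

The first good vertex $x'$ that the walk visits satisfies $|x'|\le\eta|y|$. If the walk visits $y$, it also visits a good vertex $y'$ with $|y'-y|\le\eta|y|$, and it cannot do so before visiting $x'$. For any such $x'$ and $y'$,
\[
\lambda h(y'-x')-\theta D(x',y')\le3\lambda\eta|y|-\theta(\alpha/2-2\eta)|y|\le-\theta\alpha|y|/4,
\]
provided $\eta$ is small. The strong Markov property at $x'$, a union bound over $y'$ and Lemma \ref{agmon} give $P_0^\omega[T_y<\infty]\le C|y|^d\ee^{-\theta\alpha|y|/4}$.
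\end{proof}

Say that the walk \emph{$r$-strays from $z$} if it visits $z$ and later a vertex $z+y$ with $|y|\ge r$ and $h(y)\le\eta|y|$. Applying the strong Markov property at $T_z$ under $P_0^\omega$, then translating and summing over $y$, we obtain
\begin{equation}\label{stray}
\PR'[\text{the walk $r$-strays from }z]\le C\ee^{-cr}.
\end{equation}
Since $|X_n|\to\infty$, the case $z=0$ shows that $h(X_n)\to\infty$ almost surely.

\section{Regeneration times}

\subsection{Definition of the regeneration times}

Put $\kappa=1/(4dK^2)$. If $x$ is open, then $p^\omega(x,x+e_1)\ge2\kappa$. Each time the walk steps from an open vertex $x$ to $x+e_1$, we \emph{mark} the step with probability $\kappa/p^\omega(x,x+e_1)$, independently. Other steps are not marked. Thus the probability of making a marked step from $x$ is $\kappa\1\{x\text{ is open}\}$, and the law of a step from $x$, with its mark, depends only on the edges at $x$. From now on, trajectories carry their marks. Let
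\[
\Rc=\{\text{the first step is marked, and }h(X_k)\ge h(X_0)+1\text{ for all }k\ge1\},
\]
and let $\Theta_n$ be the trajectory $(X_{n+k}-X_n)_{k\ge0}$, with its marks.

\begin{definition}
A time $n$ is a \emph{record} if $h(X_k)<h(X_n)$ for all $k<n$. It is a \emph{regeneration time} if it is a record and $\Theta_n\in\Rc$. The positive regeneration times are $\tau=\tau_1<\tau_2<\cdots$, and $\tau_0=0$. We set $\chi=\sup_{k\le\tau}|X_k|$.
\end{definition}

By \eqref{stray}, we can fix an integer $R>3$ such that the walk from $Re_1$ stays at heights larger than $3$ with positive annealed probability. The quenched probability of this event depends only on the edges touching $\{h>3\}$. Hence
\begin{equation}\label{omega0}
\Omega_0=\bigl\{0\text{ is open and }P^\omega_{Re_1}[h(X_k)>3\text{ for all }k]>0\bigr\}
\end{equation}
has positive probability, and does not depend on $c_*(\{e_1,2e_1\})$. On $\Omega_0$, the walk can realize $\Rc$ by making a marked step and going straight on to $Re_1$. We may therefore define
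\[
q=\PR[\Rc]>0,\qquad \oP=\PR[\,\cdot\mid\Rc].
\]

\subsection{Size of a regeneration block}

\begin{proposition}\label{size}
We have $\PR'[\chi\ge n]\le C\exp(-n^c)$. In particular, $\tau<\infty$ almost surely.
\end{proposition}

\begin{proof}
Let $r$ be a large integer, $t=r^{2d/\gamma}$ and $J=\lceil rt\rceil$. For $j\ge1$, put $H_j=2rj$. Let $S_j$ and $S_j'$ be the first times at which the height exceeds $H_j$ and $H_j+1$ respectively. Write $x=X_{S_j}$ and $Y=X_{S_j'}$. We say that attempt $j$ is
\begin{itemize}
\item \emph{wide} if $|Y-x|\ge r$;
\item \emph{successful} if after time $S_j'$ the walk steps to $Y+e_1$, then makes a marked step to $Y+2e_1$, and then stays at heights at least $h(Y)+2$ until time $S_{j+1}$.
\end{itemize}
Let $\Gc_j$ be generated by the trajectory up to $S_j$ and the conductances of the edges touching $\{h\le H_j\}$. Both events belong to $\Gc_{j+1}$.

\medskip\noindent{\it Step 1: for all $j$ but at most one,}
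\begin{equation}\label{attempt}
\PR'[\text{attempt $j$ is wide or successful}\mid\Gc_j]\ge c/t .
\end{equation}
Given $\Gc_j$, the remaining conductances keep their initial law, because the trajectory up to $S_j$ does not depend on them. Only those touching $\{h\le H_{j+1}\}$ affect the attempt. We discard the value of $j$, if there is one, for which the frozen edge is among these. For other $j$, we may compute as if all the remaining conductances were i.i.d.

Fix $y$ with $h(y)>H_j+1$. Let $G_y$ be the event that $c_*\le t$ on the $2d-1$ edges at $y$ other than $\{y,y+e_1\}$. If $G_y$ holds and $y+e_1$ is open, then $p^\omega(y,y+e_1)\ge c/t$. As $P^\omega_{y+e_1}[\Rc]$ vanishes unless $y+e_1$ is open, the quenched probability that $Y=y$ and the attempt succeeds is at least
\[
\frac ct\;P^\omega_x[Y=y]\,\1_{G_y}\;P^\omega_{y+e_1}[\Rc].
\]
The last factor depends only on the edges touching $\{y+e_1\}\cup\{h\ge h(y)+2\}$. None of these touches $\{h\le H_j+1\}$ or is involved in $G_y$. This factor is therefore independent of the others and of $\Gc_j$, and its mean is $q$. Sum over the vertices $y$ with $|y-x|<r$. No edge at $y$ touches $\{h\le H_j\}$, so
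\[
\PR'[\text{successful}\mid\Gc_j]\ge\frac{cq}{t}\Bigl(1-\PR'[\text{wide}\mid\Gc_j]-Cr^d\,\bP[c_*>t]\Bigr).
\]
By \eqref{tail}, the last term is below $1/3$ for large $r$. Either $\PR'[\text{wide}\mid\Gc_j]\ge1/3$, or the right-hand side is at least $cq/(3t)$. This proves \eqref{attempt}.

\medskip\noindent{\it Step 2: conclusion.}
Let $n_r=(H_{J+1}+1)/\eta$, which is at most a fixed power of $r$. By \eqref{attempt} and \eqref{stray}, outside an event of probability
\[
(1-c/t)^{J-1}+Cn_r^d\,\ee^{-cr}\le C\ee^{-cr},
\]
some attempt $j\le J$ is wide or successful, and the walk does not $r$-stray from any $z$ with $|z|\le n_r$. Assume that this is the case.

As the walk does not $r$-stray from $0$, we have $|X_k|\le n_r$ for all $k\le S_{J+1}$. As it does not $r$-stray from $X_{S_j}$, and $h(Y-x)\le2\le\eta r$, attempt $j$ is not wide. So it is successful. As the walk does not $r$-stray from $X_{S_{j+1}}$, its height after $S_{j+1}$ stays above $H_{j+1}-r\ge H_j+4\ge h(Y)+2$. Hence $S_j'+1$ is a regeneration time, and $\chi\le n_r$.

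We have shown that $\PR'[\chi>n_r]\le C\ee^{-cr}$, which gives the bound. Finally, $\tau=\infty$ would force $\chi=\infty$.
\end{proof}

\subsection{Independence of the blocks}

\begin{proposition}\label{iid}
Under $\PR$, all the $\tau_j$ are finite, and the blocks $(X_{\tau_j+k}-X_{\tau_j})_{0\le k\le\tau_{j+1}-\tau_j}$, $j\ge0$, are independent. For $j\ge1$, they have the law of $(X_k)_{0\le k\le\tau}$ under $\oP$. The support of $X_\tau$ under $\oP$ spans $\R^d$.
\end{proposition}

\begin{proof}
Let $w$ be a path of length $n$ from $0$ to $y$, with marks, for which $n$ is a record. Its quenched probability $p^\omega(w)$ depends only on the edges touching $\{h<h(y)\}$. Let $E\subset\Rc$ be an event. The quenched probability that the walk from $y$, recentred, belongs to $E$ is $\kappa\1\{y\text{ is open}\}$ times a function of the edges touching $\{h\ge h(y)+1\}$. These two sets of edges are disjoint, and $\bP[\,\cdot\mid y\text{ is open}]$ is a product measure. Therefore
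\begin{equation}\label{factor}
\PR[X\text{ begins with }w,\ \Theta_n\in E]=\bE[p^\omega(w)\mid y\text{ is open}]\;\PR[E].
\end{equation}
If $X$ begins with $w$ and $\Theta_n\in\Rc$, then the walk stays above $h(y)$ after time $n$. So $w$ alone decides which of the times $0,\dots,n-1$ are regeneration times, and the later regeneration times correspond to those of $\Theta_n$. Summing \eqref{factor} over the paths $w$ that give $\tau=n$, and over $n$, shows that $\Theta_\tau$ is independent of the first block and has law $\oP$. This holds under $\PR$, and also under $\oP$, since the first block decides whether $\Rc$ occurs. The first two claims follow by induction.

For the last claim, let $1\le i\le d$, and take for $w$ the path $0,\,e_1,\,e_1+e_i,\,2e_1+e_i$ with only its first step marked. By \eqref{factor}, $\oP[X_\tau=2e_1+e_i]>0$. These $d$ vectors span $\R^d$.
\end{proof}

\section{The time spent in a regeneration block}

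Let $N_e$ be the number of crossings of the edge $e$ during the first $\tau$ steps. The terms of \eqref{identity} lead us to set, for $s,b>0$,
\[
F_e(s,b)=\ES^{e,b}\Bigl[\frac{N_e}{\tau}\bigl(1-\ee^{-s\tau}\bigr)\1_\Rc\Bigr].
\]
We first bound $F_e$, then find its limit, and finally sum over $e$. Fix $\beta\in(\gamma,1)$.

\subsection{A summable bound}

\begin{lemma}\label{domination}
We have $F_e(s,b)\le\delta_e\,(1\wedge sb)^\beta$ for all $e,s,b$, where $\sum_e\delta_e<\infty$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{mean}
\ES^{e,b}[N_e\1_\Rc]\le Cb .
\end{equation}
On $\Rc$, the origin is open, $X_1=e_1$, and the walk never returns to $0$. The first step crosses a normal edge, so it contributes at most $Kb$. Fix an environment in which $0$ is open, and let $V=\Z^d\setminus\{0\}$. The later steps contribute at most $\sum_{x\in e}c(e)\,g_V(e_1,x)$ to $E_0^\omega[N_e\1_\Rc]$.

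For $x\in e$, run the walk from $x$ until it first stands at a good vertex, at $0$ or at $e_1$. Call this vertex $Z$. Then $|Z-x|\le\rho(x)$ and, by symmetry and the strong Markov property,
\[
g_V(e_1,x)=g_V(x,e_1)=E_x^\omega[g_V(Z,e_1)]\le E_x^\omega[g_V(Z,Z)].
\]
In each of the three cases, $g_V(Z,Z)\le C/m(Z)$. For a good vertex this is Lemma \ref{agmon}. For $Z=0$ the left-hand side vanishes. For $Z=e_1$, each visit is followed by a step to $0$ with probability $c(0,e_1)/\pi(e_1)$, so $g_V(e_1,e_1)\le1/c(0,e_1)\le C$. By \eqref{compare}, we deduce that
\[
c(e)\,g_V(e_1,x)\le Cb\,\ee^{2\lambda\rho(x)} .
\]
Lemma \ref{perco} now gives \eqref{mean}.

The integrand in $F_e$ is at most $(1\wedge sN_e)\1_\Rc$, so \eqref{mean} yields $F_e(s,b)\le C(1\wedge sb)$. The integrand also vanishes unless $\chi\ge|e|$, so Proposition \ref{size} yields $F_e(s,b)\le C\exp(-|e|^c)$. Multiply these two bounds, raised to the powers $\beta$ and $1-\beta$.
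\end{proof}

\subsection{Sending one conductance to infinity}

\begin{lemma}\label{limit}
For each edge $e$ there is a random variable $W_e\in[0,\infty)$ such that
\[
F_e(s,b)\longrightarrow E\bigl[1-\ee^{-uW_e}\bigr]\qquad\text{as }s\to0\text{ and }sb\to u\in(0,\infty).
\]
For $e=\{e_1,2e_1\}$, we have $P[W_e>0]>0$.
\end{lemma}

\begin{proof}
Write $e=\{x,y\}$, fix the environment off $e$, and let $c_*(e)=b>K$. Then $x$ and $y$ are not open, so no step from them is marked. The transitions from other vertices do not depend on $b$.

\medskip\noindent{\it Step 1: one sojourn.}
A \emph{sojourn} is a maximal time interval spent in $\{x,y\}$. It consists of some number $S$ of crossings of $e$, and it ends with a step along one of the $4d-2$ edges $f$ adjacent to $e$. Put $p_x=c(e)/\pi(x)$ and $p_y=c(e)/\pi(y)$. For a sojourn starting at $x$, the probability that $\lfloor S/2\rfloor=k$ and that the exit edge is $f$ equals
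\[
(p_xp_y)^k\,\frac{c(f)}{\pi(x)}\quad\text{if }x\in f,\qquad\qquad (p_xp_y)^k\,p_x\,\frac{c(f)}{\pi(y)}\quad\text{if }y\in f.
\]
The same holds with $x$ and $y$ exchanged. Thus $\lfloor S/2\rfloor$ is independent of $f$, and has the law of $\lfloor\mathbf e/\log(1/p_xp_y)\rfloor$, where $\mathbf e$ is exponential with mean $1$. The parity of $S$ is determined by $f$ and the starting point. As $b\to\infty$,
\[
b\log\frac1{p_xp_y}\longrightarrow\bar\pi:=\ee^{-(x+y)\cdot\ell}\sum_{f}c(f)\in(0,\infty),
\]
and the law of the exit edge tends to the law proportional to $c(f)$, from either starting point.

\medskip\noindent{\it Step 2: a coupling.}
We build the walks for all $b$ from the same independent variables. In the $i$-th sojourn, $\lfloor S/2\rfloor$ is obtained from an exponential variable $\mathbf e_i$ as above. The exit edge is obtained from a uniform variable $U_i$ by inverting its distribution function, for a fixed order on the edges. The $i$-th step from a vertex outside $e$, with its mark, is obtained from another uniform variable $U_i'$.

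Using the limiting exit law instead defines the network walk on the graph in which $e$ is collapsed to a point. This walk is transient by Rayleigh's monotonicity principle, so it makes finitely many sojourns. Almost surely, for all large $b$, each of these sojourns has the same exit edge as in the limit and has $S\ge2$. For such $b$, the trajectories differ only in the numbers of round trips along $e$ made in finitely many sojourns, each of which visits both $x$ and $y$.

These numbers have no effect on regeneration. Indeed, regeneration occurs only at open vertices, and it is decided by a mark and by the sets of vertices visited before and after. Consequently $\1_\Rc$, $\tau-N_e$ and the number $I$ of sojourns before $\tau$ are constant for large $b$. They are finite, by Proposition \ref{size} applied to integer values of $b$. With these eventual values,
\[
\frac{N_e}{b}\,\1_\Rc\longrightarrow W_e:=\frac{2\cdot\1_\Rc}{\bar\pi}\sum_{i=1}^{I}\mathbf e_i\qquad\text{almost surely.}
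\]

\medskip\noindent{\it Step 3: conclusion.}
If $W_e=0$, the integrand in $F_e$ vanishes for large $b$. If $W_e>0$, then $N_e/\tau\to1$ and $s\tau\to uW_e$. The first claim follows by bounded convergence, averaging also over the environment off $e$.

Now take $e=\{e_1,2e_1\}$. On the event $\Omega_0$ of \eqref{omega0}, the following has positive probability for the limiting walk: it makes a marked step to $e_1$, leaves $e$ for $3e_1$, goes straight to $Re_1$, and then stays above height $3$. In that case $\Rc$ occurs and $I\ge1$, so $W_e>0$.
\end{proof}

\subsection{The Laplace transform of the duration}

We use Karamata's theorem \cite[Section 1.6]{BGT} in the following form: under \eqref{tail}, since $\beta>\gamma$, we have $\bE[c_*^\beta\1\{c_*<t\}]\sim\frac{\gamma}{\beta-\gamma}\,t^\beta\,\bP[c_*\ge t]$ as $t\to\infty$.

\begin{proposition}\label{laplace}
As $s\to0$,
\[
\frac{\oE[1-\ee^{-s\tau}]}{\bP[c_*\ge1/s]}\longrightarrow A:=\frac{\Gamma(1-\gamma)}{q}\sum_eE[W_e^\gamma]\in(0,\infty).
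\]
\end{proposition}

\begin{proof}
Define measures on $(0,\infty)$ by
\[
\mu_s(du)=(1\wedge u)^\beta\,\frac{\bP[sc_*\in du]}{\bP[c_*\ge1/s]},\qquad \mu(du)=(1\wedge u)^\beta\,\gamma u^{-1-\gamma}\,du .
\]
By \eqref{tail} and Karamata's theorem, $\mu_s$ converges weakly to the finite measure $\mu$. Take expectations in \eqref{identity} and, in the term indexed by $e$, condition on $c_*(e)$. This gives
\[
\frac{\oE[1-\ee^{-s\tau}]}{\bP[c_*\ge1/s]}=\frac1q\sum_e\int\frac{F_e(s,u/s)}{(1\wedge u)^\beta}\,\mu_s(du).
\]
By Lemma \ref{domination}, the integrand is at most $\delta_e$. By Lemma \ref{limit}, it converges locally uniformly on $(0,\infty)$ to the continuous function $E[1-\ee^{-uW_e}]/(1\wedge u)^\beta$. So each integral is at most $C\delta_e$ for small $s$, and it tends to
\[
\int_0^\infty E[1-\ee^{-uW_e}]\,\gamma u^{-1-\gamma}\,du=\Gamma(1-\gamma)\,E[W_e^\gamma].
\]
Dominated convergence for the sum over $e$ gives the limit and shows that $A<\infty$. The last part of Lemma \ref{limit} gives $A>0$.
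\end{proof}

\section{Process convergence}

By Proposition \ref{size}, $\chi$ has finite moments of all orders under $\oP$. Let $v$ and $\Sigma$ be the mean and the covariance matrix of $X_\tau$ under $\oP$. Since $h(X_\tau)\ge1$ on $\Rc$, we have $v\cdot\ell>0$. Set $k_n=\lfloor a_n/A\rfloor$ and
\[
Z_n(t)=\frac{X_{\tau_{\lfloor k_nt\rfloor}}-\lfloor k_nt\rfloor v}{\sqrt{a_n}},\qquad S_n(t)=\frac{\tau_{\lfloor k_nt\rfloor}}{n}.
\]
We use Skorokhod's theorem \cite[Theorem 16.14]{Kal}. Suppose that, for each $n$, $(\xi_{n,i})_{i\ge1}$ are i.i.d.\ random vectors, that $k_n\to\infty$, and that $\sum_{i\le k_n}\xi_{n,i}$ converges in law to the value at time $1$ of a L\'evy process. Then $(\sum_{i\le k_nt}\xi_{n,i})_{t\ge0}$ converges in law to that process in the $J_1$-topology.

\begin{lemma}\label{joint}
Under $\PR$, the pair $(Z_n,S_n)$ converges in law to $(A^{-1/2}\Sigma^{1/2}B,\ \Sg)$ in the $J_1$-topology on $[0,\infty)$, where $B$ and $\Sg$ are independent.
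\end{lemma}

\begin{proof}
For $\zeta\in\R^d$ and $s>0$, put
\[
\Phi_n=1-\exp\bigl(i\zeta\cdot(X_\tau-v)/\sqrt{a_n}\bigr),\qquad \Psi_n=1-\ee^{-s\tau/n}.
\]
A Taylor expansion gives $k_n\oE[\Phi_n]\to\zeta\cdot\Sigma\zeta/(2A)$. Since $a_n=1/\bP[c_*\ge n]$, Proposition \ref{laplace} gives $k_n\oE[\Psi_n]\to s^\gamma$. By H\"older's inequality and $0\le\Psi_n\le1$,
\[
k_n\oE|\Phi_n\Psi_n|\le k_n\,\oE[|\Phi_n|^3]^{1/3}\,\oE[\Psi_n]^{2/3}=O\bigl(a_n^{1-1/2-2/3}\bigr)\longrightarrow0 .
\]
Hence
\[
\oE\bigl[(1-\Phi_n)(1-\Psi_n)\bigr]^{k_n}\longrightarrow\exp\Bigl(-\frac{\zeta\cdot\Sigma\zeta}{2A}-s^\gamma\Bigr).
\]
This is the Fourier--Laplace transform of the claimed limit at time $1$. The lemma follows from Proposition \ref{iid} and Skorokhod's theorem, as the first block is almost surely finite and does not affect the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $J_n(t)=\max\{j:\tau_j\le nt\}$, so that $(J_n(t)+1)/k_n=\inf\{u:S_n(u)>t\}$. By Skorokhod's representation, we may treat the convergence in Lemma \ref{joint} as almost sure. Then $Z_n$ converges locally uniformly, since its limit is continuous. The process $\Sg$ is strictly increasing and unbounded, so $\Sg^{-1}$ is continuous and $J_n(t)/k_n\to\Sg^{-1}(t)$ for every $t$. By monotonicity, this convergence is uniform on $[0,T]$. Composing, we obtain
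\begin{equation}\label{composed}
\left(\frac{J_n(t)}{a_n},\ \frac{X_{\tau_{J_n(t)}}-J_n(t)v}{\sqrt{a_n}}\right)_{t\in[0,T]}\xrightarrow{(d)}
\left(\frac{\Sg^{-1}(t)}{A},\ A^{-1/2}\Sigma^{1/2}B_{\Sg^{-1}(t)}\right)_{t\in[0,T]}
\end{equation}
in the uniform topology.

For $t\le T$, the distance from $X_{\lfloor nt\rfloor}$ to $X_{\tau_{J_n(t)}}$ is at most the largest radius of the first $J_n(T)+1$ blocks. The sequence $J_n(T)/a_n$ is tight, and $a_n\oP[\chi>\epsilon\sqrt{a_n}]\to0$ for every $\epsilon>0$. So this largest radius is $o(\sqrt{a_n})$ in probability, and \eqref{composed} remains true with $X_{\lfloor nt\rfloor}$ in place of $X_{\tau_{J_n(t)}}$.

Let $\|v\|$ be the Euclidean norm of $v$, let $\Pi$ be the orthogonal projection onto $v^\perp$, and set
\[
v_0=\frac v{\|v\|},\qquad C_0=\frac{\|v\|}{A},\qquad M_d=A^{-1/2}\,\Pi\,\Sigma^{1/2}.
\]
By \eqref{composed}, $(X_{\lfloor nt\rfloor}-J_n(t)v)/a_n$ tends to $0$ uniformly, in probability, which gives the first convergence of the theorem. Applying $\Pi$ to the second coordinate of \eqref{composed} gives the second, jointly with the first.

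Finally, $\Pi X_\tau$ is centred under $\oP$, with covariance matrix $AM_dM_d^{\mathsf T}$. Its support spans $v^\perp$ by Proposition \ref{iid}. Hence $M_d$ has rank $d-1$.
\end{proof}

\begin{remark}
The convergence \eqref{composed} also describes the fluctuations in the direction $v_0$ around the random centring $J_n(t)v$, which are obtained in the last section of \cite{FK}.
\end{remark}

\end{document}
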